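\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[Degenerating H\'enon maps]{Degenerating H\'enon maps with an unbounded error term in the Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lyapunov exponent of a degenerating family of holomorphic maps grows logarithmically, and one would like to know what is left once the logarithm has been subtracted. Favre and Gauthier showed that for polynomials in one variable this error term is continuous at the degenerate parameter. DeMarco and Okuyama showed that for rational functions it can be unbounded.

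We settle the question for H\'enon maps. In degree $2$ the error term is always continuous, while in every degree $d\ge 3$ it can tend to $-\infty$. The examples are the volume preserving maps $(x^d+ax^2-by,x)$ with $|b|=1$ and $a\to\infty$.

For these maps we compute the limit of the error term for every $b$. It is given by a series of small divisors, which converges for almost every $b$ and diverges for a residual set of $b$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the Lyapunov exponent of a complex H\'enon map whose coefficients tend to infinity. A H\'enon map of degree $d\ge2$ is an automorphism of $\CC^2$ of the form
$$
f(x,y)=(p(x)-by,\,x),
$$
where $p$ is a monic polynomial of degree $d$ and the Jacobian $b$ is non-zero. We write $\chi(f)$ for the positive Lyapunov exponent of its measure of maximal entropy, and we use the same notation for polynomials.

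A family $(f_t)$ over the punctured disk is \emph{meromorphic} if its coefficients are holomorphic for $t\neq0$ and have at most a pole at $t=0$. In such a family one expects an expansion
\begin{equation}\label{eq:expansion}
\chi(f_t)=\Lambda\log|t|^{-1}+E(t),\qquad E(t)=o(\log|t|^{-1}).
\end{equation}
Favre \cite{Favre} proved this for the sum of the exponents of endomorphisms of projective space, and asked how regular the error term $E$ is at the origin \cite[Problem 1]{Favre}. The question matters in arithmetic dynamics, where continuity at the puncture is a hypothesis of the equidistribution theorems. For polynomials the answer is as good as possible \cite[Corollary 1]{FG}.

\begin{thm}[Favre--Gauthier, 2018]\label{thm:FG}
For every meromorphic family $(p_t)$ of polynomials of degree $d\ge2$ there is a rational number $\Lambda\ge0$ for which $\chi(p_t)-\Lambda\log|t|^{-1}$ extends continuously to $t=0$.
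\end{thm}

For rational functions the error term can be unbounded \cite{DO}. For H\'enon maps the expansion \eqref{eq:expansion} is given by Irokawa \cite{Irokawa}, and Cantat and Dujardin \cite{CD} determined the order of growth of $\chi$ when the Jacobian is fixed. To our knowledge it has remained open whether $E$ is continuous, or even bounded.

We show that Theorem \ref{thm:FG} fails for H\'enon maps, already for the pencils
$$
f_{a,b}(x,y)=(x^d+ax^2-by,\,x),\qquad d\ge3,\quad |b|=1,
$$
with $a=1/t$. Put $s=d-2$, $\beta_1=-b$, and $\beta_m=b^{2^m-1}$ for $m\ge2$. Define
$$
\delta_m=|1-\beta_m^s|,\qquad w_m=\frac{s\,2^{m-1}}{d^{2m+1}},
$$
and
$$
\Phi(b)=\frac2d\log2+\frac sd\log s+\sum_{m\ge1}w_m\log\delta_m\ \in[-\infty,\infty).
$$

\begin{thm}\label{thm:main}
Let $d\ge3$ and $|b|=1$. Then
$$
\lim_{a\to\infty}\Big(\chi(f_{a,b})-\frac{d^2-1}{d^2-2}\log|a|\Big)=\Phi(b).
$$
If no $\delta_m$ vanishes, then $\chi(f_{a,b})/\log|a|$ converges to $\frac{d^2-1}{d^2-2}$. If some $\delta_m$ vanishes, then the upper limit of this quotient is strictly smaller.
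\end{thm}

Thus, when $b$ is not a root of unity, the error term is continuous at $a=\infty$ if the series converges, and tends to $-\infty$ otherwise. Both cases occur. Together with a short argument in degree $2$ this decides the question in each degree.

\begin{thm}\label{thm:degrees}
For every meromorphic family of H\'enon maps of degree $2$ there is a $\Lambda$ for which $\chi(f_t)-\Lambda\log|t|^{-1}$ extends continuously to $t=0$. In every degree $d\ge3$ there is a meromorphic family, with constant Jacobian, for which this difference is unbounded near $t=0$ whatever the choice of $\Lambda$.
\end{thm}

We will also see, in Corollary \ref{cor:rate}, that the estimate $o(\log|t|^{-1})$ in \eqref{eq:expansion} cannot be replaced by any smaller rate. All our examples preserve volume. We do not decide what happens for dissipative families, nor whether $\Lambda$ is always rational.

Section 2 recalls the facts we need and explains where the small divisors come from. In Section 3 we bound $\chi$ from both sides by sums of escape rates along a horizontal line. Section 4 describes the orbits that contribute to these sums. The upper bound in Theorem \ref{thm:main} is proved in Section 5 and the lower bound in Section 6. Section 7 contains explicit examples and the quadratic case.

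\section{Background}

Let $f$ be a H\'enon map of degree $d$. The Green function
$$
G=\lim_{n\to\infty} d^{-n}\log^+\|f^n\|
$$
is continuous and plurisubharmonic, satisfies $G\circ f=dG$, and vanishes exactly at the points with bounded forward orbit. Let $T^+=dd^cG$, let $T^-$ be the corresponding current for $f^{-1}$, and let $\mu=T^+\wedge T^-$. We normalize $dd^c$ so that $\mu$ is a probability measure. Then
\begin{equation}\label{eq:chi}
\chi(f)=\lim_{n\to\infty}\frac1n\int\log\|Df^n\|\,d\mu=\inf_{n\ge1}\frac1n\int\log\|Df^n\|\,d\mu ,
\end{equation}
and $\chi(f^{-1})=\chi(f)-\log|b|$. For these facts see \cite{BS1,BS3}.

Let $L$ be the line $\{y=0\}$. The currents $d^{-k}[f^k(L)]$ converge to $T^-$ \cite{BS1,FS}. Since $T^+$ has a continuous potential, it follows that
\begin{equation}\label{eq:slice}
f^k_*\big(T^+\wedge[L]\big)=T^+\wedge d^{-k}[f^k(L)]\longrightarrow\mu .
\end{equation}
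The following result from \cite{Dujardin} is needed only in degree $2$.

\begin{thm}[Dujardin, 2007]\label{thm:dujardin}
Fix the degree $d$. The exponent of $(p(x)-by,x)$ is a continuous function of $(p,b)$. This remains true at $b=0$, where the value is $\chi(p)$.
\end{thm}

Let us compare the three settings of the introduction. For a polynomial, $\chi-\log d$ is the sum of the escape rates of the critical points, and Favre and Gauthier prove continuity for each of these finitely many terms. In the examples of DeMarco and Okuyama a critical orbit of the limiting map comes extremely close to a point where the degree drops. They arrange this by a Liouville condition, and they show that their construction cannot produce polynomials.

For H\'enon maps, Bedford and Smillie \cite{BS5} expressed $\chi-\log d$ as an integral of $G$ over the critical points of $G$ on unstable manifolds. We use an elementary version of their idea in which the unstable manifolds are replaced by iterates of $L$. As in \cite{Dujardin}, the critical points are counted by the Riemann--Hurwitz formula. The new feature is that there are infinitely many kinds of critical points. Each kind behaves well, but their contributions need not be summable. As in \cite{DO}, it is a Liouville condition that makes the sum diverge.

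Here is the mechanism, stated informally for $d=3$. After rescaling, the orbits are the solutions of
$$
x_{k+1}+bx_{k-1}=x_k^2(1-\eps x_k),
$$
with $\eps$ small. In a bounded orbit each term is either close to $1/\eps$ or much smaller. Consider a string $x_1,\dots,x_{2m-1}$ of small terms between two large ones. In the first half $x_k^2\approx bx_{k-1}$, and in the second half $x_k^2\approx x_{k+1}$. In the middle we have $x_m^2\approx bx_{m-1}+x_{m+1}$, and the two terms on the right have almost the same modulus. For a suitable choice of square roots they cancel to leading order precisely when $\beta_m=1$. So if $\beta_m$ is close to $1$, a definite proportion of the orbits passes unusually close to the critical point $0$, and the exponent drops.

\section{Escape rates along a horizontal line}

From now until Section 7 we fix $d\ge3$ and assume that $|b|=1$ and that $|a|$ is large. Constants, including those in $O(\cdot)$, depend only on $d$. The symbol $o(1)$ refers to $a\to\infty$, and is uniform in $b$ and in all indices. Zeros and critical points are counted with multiplicity.

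Choose $\eps$ with $\eps^s=-a^{1-d}$. Multiplication by $a$ conjugates $f_{a,b}$ to
$$
H(x,y)=(p(x)-by,x),\qquad p(x)=\eps^{-2}F(\eps x),\qquad F(\xi)=\xi^2(1-\xi^s).
$$
We write $G$, $\mu$ and $\chi$ for the objects attached to $H$, and we put
$$
T=|\eps|^{-1},\qquad M=\log T,\qquad R=4T,\qquad K=2M-\log|a|=\tfrac ds\log|a|.
$$
The non-zero critical points $\xi_1,\dots,\xi_s$ of $F$ satisfy $\xi_i^s=2/d$ and $F''(\xi_i)=-2s$. The numbers $|F(\xi_i)|$ have a common value $F_*$, and
$$
\Phi_0:=\log d+\tfrac sd\log F_*=\tfrac2d\log2+\tfrac sd\log s .
$$
Since $\sum w_m=s/(d(d^2-2))$, the quantity to be estimated is
\begin{equation}\label{eq:E}
E:=\chi-\frac{d^2-1}{d^2-2}\log|a|=\chi-\Big(\frac sd+\sum_{m\ge1}w_m\Big)K .
\end{equation}

Let $V=\{|x|\ge R,\ |x|\ge|y|\}$. On $V$ the first coordinate of $H$ equals $a^{1-d}x^d(1+\theta)$ with $|\theta|\le 2T/|x|\le\frac12$. Its modulus is at least $2|x|^2$, so $H(V)\subset V$. As in \cite{HO}, summing the series $\sum_{i<l}d^{-i-1}\log(1+\theta\circ H^i)$ gives holomorphic functions $\eta_l$ on $V$ for which
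\begin{equation}\label{eq:bottcher}
\pi_1H^l(x,y)=a\,\big(a^{-1}xe^{\eta_l}\big)^{d^l},\qquad \eta_l=O(T/|x|).
\end{equation}
Hence
\begin{equation}\label{eq:green}
G(x,y)=\log|x/a|+O(T/|x|)\quad\text{on }V.
\end{equation}
By the maximum principle in $x$ it follows that
\begin{equation}\label{eq:greenupper}
G(x,y)\le\log(R'/|a|)+O(T/R')\quad\text{if } R'\ge R\text{ and }|x|,|y|\le R'.
\end{equation}

Define polynomials $x_k=x_k(z)$ by $x_0=0$, $x_1=z$ and $x_{k+1}=p(x_k)-bx_{k-1}$. For $k\ge1$ the degree of $x_k$ is $d^{k-1}$ and its leading coefficient is $a^{1-d^{k-1}}$. By the invariance of $V$, if $|x_k(z)|<R$ then $|x_i(z)|<R$ for all $i<k$. We set
$$
g(z)=G(z,0)=d^{1-k}G(x_k,x_{k-1}),\qquad S_k(v)=\sum_{x_k(z)=v}g(z).
$$

Consider the disks $B_0=D(0,3\sqrt T)$ and $B_\zeta=D(\zeta/\eps,9)$, where $\zeta^s=1$. On their boundaries $|p|>2R$. So for $|y|,|x'|\le R$ the equation $p(x)=by+x'$ has two roots in $B_0$, one root in each $B_\zeta$, and no other roots. We call a point \emph{small} if it lies in $B_0$, and \emph{large} if it lies in some $B_\zeta$.

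\begin{lemma}\label{lemma:bounds}
We have
\begin{align}
\chi&\ge\log d+\limsup_{n\to\infty}\frac1n\sum_{x_{n+1}'(z)=0}g(z),\label{eq:lower}\\
\chi&\le\log d+\frac2M+\limsup_{k\to\infty}\Big(\sum_{i=1}^sS_k(\xi_i/\eps)+\sup_{|v|=M}S_k(v)\Big).\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu=dd^cg$, regarded as a measure on $L$. On its support all $x_k$ have modulus less than $R$, and $H^k_*\nu\to\mu$ by \eqref{eq:slice}. By \eqref{eq:green} we have $\int\log|z-z_0|\,d\nu(z)=g(z_0)+\log|a|$. Factoring the polynomials $x_{n+1}'$ and $x_k-v$ therefore gives
\begin{align*}
\int\log|x_{n+1}'|\,d\nu&=n\log d+\sum_{x_{n+1}'(z)=0}g(z),\\
\int\log|x_k-v|\,d\nu&=\log|a|+S_k(v).
\end{align*}
Now $|x_{n+1}'(z)|\le\|DH^n(z,0)\|$. Cutting the orbit into blocks of length $l$, we obtain
$$
\limsup_{n\to\infty}\frac1n\int\log|x'_{n+1}|\,d\nu\le\frac1l\int\log\|DH^l\|\,d\mu
$$
for each $l$. Letting $l\to\infty$ proves \eqref{eq:lower}.

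In the supremum norm $\|DH\|=|p'(x)|+1$, so \eqref{eq:chi} gives
$$
\chi\le\lim_{k\to\infty}\int\log(|p'(x_k)|+1)\,d\nu .
$$
Write $p'(x)=xQ(x)$, where $Q(x)=2-d(\eps x)^s=da^{1-d}\prod_i(x-\xi_i/\eps)$. On the support of $\nu$ each $x_k$ is small or large, so $|Q(x_k)|\ge\frac12$. Hence
$$
|p'(x_k)|+1\le|Q(x_k)|\,(|x_k|+2)\le(1+2/M)\,|Q(x_k)|\max(|x_k|,M).
$$
Since $\log\max(|x|,M)$ is the mean of $\log|x-v|$ over the circle $|v|=M$, integration gives \eqref{eq:upper}. The multiples of $\log|a|$ cancel because $s+1=d-1$.
\end{proof}

The next two lemmas locate the points that occur in these sums.

\begin{lemma}\label{lemma:count}
Let $D_0,\dots,D_k$ be open disks contained in $D_{-1}=D(0,R)$. Suppose that for $0\le i<k$, and for all $y\in\overline{D_{i-1}}$ and $x'\in\overline{D_{i+1}}$, the equation $p(x)=by+x'$ has $n_i$ roots in $D_i$ and none on $\partial D_i$. Then for $j\ge1$ the set
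$$
W_k=\{z : x_{j+i}(z)\in D_i\text{ for }0\le i\le k\}
$$
is a union of components of $x_{j+k}^{-1}(D_k)$, and $x_{j+k}:W_k\to D_k$ has degree $d^{j-1}n_0\cdots n_{k-1}$. If $k\ge1$, then $W_k$ is relatively compact in $W_{k-1}$.
\end{lemma}

\begin{proof}
The claim is clear for $W_0$. Suppose that it holds for $W_i$, with degree $N$. On $\partial W_i$ we have $x_{j+i}\in\partial D_i$ and $x_{j+i-1}\in\overline{D_{i-1}}$. Fix $y_0\in D_{i-1}$ and $v\in\overline{D_{i+1}}$. By hypothesis none of the functions
$$
p(x_{j+i})-b\big(\tau x_{j+i-1}+(1-\tau)y_0\big)-v,\qquad 0\le\tau\le1,
$$
vanishes on $\partial W_i$. For $\tau=0$ there are $Nn_i$ zeros in $W_i$. Hence $x_{j+i+1}-v$ also has $Nn_i$ zeros in $W_i$, and none on $\partial W_i$. This is the claim for $W_{i+1}$.
\end{proof}

\begin{lemma}\label{lemma:rouche}
Let $P$ be a non-constant polynomial, and let $W$ be a union of components of $\{|P|<\rho\}$ that contains $N$ zeros of $P$. Let $\psi$ and $h$ be holomorphic near $\overline W$, let $\psi_0\in\CC$, and suppose that on $\overline W$
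$$
|h|\ge\tfrac12,\qquad|\psi-\psi_0-P^2h|\le\rho^2/8 .
$$
Then $\psi$ has at least $N$ critical points in $W$.
\end{lemma}

\begin{proof}
On $\partial W$ we have $|\psi-\psi_0|\ge3\rho^2/8$. Choose $r$ strictly between $\rho^2/8$ and $3\rho^2/8$. The set $\{z\in W:|\psi-\psi_0|<r\}$ is relatively compact in $W$ and contains the $N$ zeros of $P$. Let $Y$ be one of its components, containing $k$ of these zeros. Then $\psi$ maps $Y$ properly onto a disk, and by Rouch\'e's Theorem the degree is $2k$. In particular $k\ge1$. By the Riemann--Hurwitz formula $Y$ contains at least $2k-1\ge k$ critical points of $\psi$.
\end{proof}

\section{Orbits that pass near the critical point}

Put $\ell_k=T^{2^{-k}}$ and $m_0=\lfloor\log M/\log4\rfloor$. Then
\begin{equation}\label{eq:m0}
2^m\le\sqrt M\ \text{ and }\ \ell_m\ge e^{\sqrt M}\quad(m\le m_0),\qquad M(2/d^2)^{m_0}=o(1).
\end{equation}
The last estimate holds because $M<4^{m_0+1}$ and $d^2>8$.

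For $1\le m\le m_0$ let $Z_m$ be the set of solutions of $\sigma^{s2^m}=(b\eps)^s$. It consists of $s2^m$ equally spaced points on the circle $|\sigma|=1/\ell_m$. To $\sigma\in Z_m$ we attach the $s$-th root of unity $\zeta=b\eps\sigma^{-2^m}$ and the numbers
$$
\alpha_k=b\sigma^{-2^{m-k}},\qquad0\le k\le m .
$$
These satisfy $\alpha_0=\zeta/\eps$, $\alpha_k^2=b\alpha_{k-1}$ and $|\alpha_k|=\ell_k$.

\begin{defn}
A string $(y_0,\dots,y_{m-1})$ \emph{follows} $\sigma\in Z_m$ if $y_0\in B_\zeta$ and $|y_k-\alpha_k|<\ell_k/4$ for $1\le k<m$.
\end{defn}

In such a string $y_0$ is large and the other terms are small. The conditions for $\sigma$ and $-\sigma$ coincide, and otherwise no string follows two elements of $Z_m$. We choose one element from each pair $\pm\sigma$, and call the resulting set $Z_m'$. It has $s2^{m-1}$ elements.

In the rest of this section $(y_k)$ is a solution of $y_{k+1}=p(y_k)-by_{k-1}$. Write $y_k=\alpha_kq_k$ for $0\le k\le m$. For $1\le k<m$ the recurrence becomes
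\begin{equation}\label{eq:in}
q_k^2\big(1-\sigma^{s(2^m-2^{m-k})}q_k^s\big)=q_{k-1}+b^{-1}\sigma^{3\cdot2^{m-k-1}}q_{k+1}.
\end{equation}
All exponents of $\sigma$ here are positive.

\begin{lemma}\label{lemma:branch}
Let $j\ge1$, $m\le m_0$ and $\sigma\in Z_m$, and let $D\subset D(0,\ell_m)$ be an open disk. Then Lemma \ref{lemma:count} applies to the set of $z$ for which $(x_j,\dots,x_{j+m-1})$ follows $\sigma$ and $x_{j+m}\in D$. On this set $x_{j+m}$ has degree $d^{j-1}$.
\end{lemma}

\begin{proof}
We already know that $n_0=1$. For $1\le k<m$, equation \eqref{eq:in} reads $q_k^2-1=(q_{k-1}-1)+O(|\sigma|)$, where $|q_{k-1}-1|\le\frac14$. On the circle $|q_k-1|=\frac14$ we have $|q_k^2-1|\ge\frac7{16}$. Hence $n_k=1$ by Rouch\'e's Theorem.
\end{proof}

We now follow the orbit until it is of size $T$ again. It is important that the constants below do not depend on $m$.

\begin{thm}\label{thm:model}
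There are constants $c,C>0$, and for each $m\ge1$ there are holomorphic functions $\vp_m(\sigma)$, $u_m(\sigma)$ and $h_m(u,\sigma)$ on $\{|u|<c,\ |\sigma|<c2^{-m}\}$, depending on $b$ but not on $a$, such that
$$
|\vp_m(0)|=\delta_m,\qquad|\vp_m|\le C,\qquad|u_m(\sigma)|\le C2^m|\sigma|,\qquad\tfrac12\le|h_m|\le C,
$$
and such that the following holds. Let $m\le m_0$, let $(y_0,\dots,y_{m-1})$ follow $\sigma\in Z_m$, and let $y_m=2^{(1-m)/2}\alpha_mu$ with $|u|<c$. Then $y_1,\dots,y_{2m-1}$ are small, and
\begin{align}
|\eps y_{2m}|&=1+O(|u|^2+2^m|\sigma|),\label{eq:model1}\\
(\eps/\zeta)^2\,y_{2m+1}&=\vp_m(\sigma)+(u-u_m(\sigma))^2h_m(u,\sigma)+O(T^{-1/2}).\label{eq:model2}
\end{align}
\end{thm}

\begin{proof}
We first regard $\sigma$, $q_0$ and $u$ as independent variables. They range over the polydisk
$$
|u|<\tfrac12,\qquad|\sigma|<c_02^{-m},\qquad|q_0-1|<c_02^{-m},
$$
where $c_0$ is a small constant. We put $q_m=2^{(1-m)/2}u$ and $\omega=|\sigma|+|q_0-1|$.

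\medskip
\noindent\emph{The first half of the string.} When $|q_k-1|\le\frac14$ for $1\le k<m$, the system \eqref{eq:in} is equivalent to
$$
q_k=\left(\frac{q_{k-1}+b^{-1}\sigma^{3\cdot2^{m-k-1}}q_{k+1}}{1-\sigma^{s(2^m-2^{m-k})}q_k^s}\right)^{1/2},\qquad 1\le k<m,
$$
with the principal square root. On $|q-1|\le\frac14$ we have $|\sqrt q-1|<\frac17$ and $|(\sqrt q)'|<\frac35$. So for small $c_0$ the right hand sides define a self-map of this polydisk, with Lipschitz constant at most $\frac23$ in the supremum norm. It moves the point $(1,\dots,1)$ by $O(\omega)$. Hence there is a unique solution, it is holomorphic in $(u,\sigma,q_0)$, and $q_k=1+O(\omega)$ for $0\le k<m$.

\medskip
\noindent\emph{The second half of the string.} Write $y_{m+k}=(-b^2\sigma^{-2})^{2^{k-1}}r_k$ for $1\le k\le m$, and put $r_0=q_m$. The recurrence becomes
\begin{align*}
r_1&=q_{m-1}-q_m^2\big(1-\sigma^{s(2^m-1)}q_m^s\big),\\
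r_{k+1}&=r_k^2\big(1-\lambda_k\sigma^{s(2^m-2^k)}r_k^s\big)-\lambda_k'\sigma^{3\cdot2^{k-1}}r_{k-1},\qquad1\le k<m,
\end{align*}
where $\lambda_k$ and $\lambda_k'$ have modulus one and depend only on $b$ and $k$. These formulas define $r_k$ as holomorphic functions of $(u,\sigma,q_0)$. We have $r_1=1-2^{1-m}u^2+O(\omega)$. As long as $\frac12\le|r_i|\le2$ for $1\le i\le k$, we have $r_{k+1}=r_k^2(1+O(\omega))$. By induction
\begin{equation}\label{eq:r}
r_k=\big(1-2^{1-m}u^2\big)^{2^{k-1}}\exp O(2^k\omega),\qquad1\le k\le m .
\end{equation}
Indeed, the logarithm of the first factor has modulus at most $\frac43|u|^2\le\frac13$. So for small $c_0$ the bounds $\frac12\le|r_k|\le2$ are reproduced at each step.

\medskip
\noindent\emph{The critical value.} Let $\Psi(u,\sigma)=F(\beta_mr_m(u,\sigma,1))$. This function is bounded by a constant, and \eqref{eq:r} gives
$$
\Psi(u,0)=F(\beta_m)-\beta_m^2(2-d\beta_m^s)\,u^2+O(|u|^4).
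$$
Here $|F(\beta_m)|=\delta_m$, and the coefficient of $u^2$ has modulus at least $d-2\ge1$. In the variables $(u,2^m\sigma)$ the domain of $\Psi$ is independent of $m$, so Cauchy's estimates and the Implicit Function Theorem apply with uniform constants. They give a holomorphic solution $u_m(\sigma)=O(2^m|\sigma|)$ of $\partial_u\Psi=0$. We define $\vp_m$ and $h_m$ by
$$
\Psi(u,\sigma)=\vp_m(\sigma)+(u-u_m(\sigma))^2h_m(u,\sigma).
$$
Since $|h_m(0,0)|\ge1$, the stated bounds hold once $c$ is small enough.

\medskip
Now let $(y_k)$ be an orbit as in the statement. Then $|q_0-1|\le9/T$, and by \eqref{eq:m0} the point $(u,\sigma,q_0)$ lies well inside the polydisk. We have $|y_k|\le2\sqrt T$ for $1\le k<2m$, and
$$
\eps y_{2m}=\zeta b^{-1}(-b^2)^{2^{m-1}}r_m=\zeta\beta_mr_m .
$$
So \eqref{eq:model1} follows from \eqref{eq:r}. By Cauchy's estimate, replacing $q_0$ by $1$ changes $r_m$ by $O(2^m/T)$. Since $F(\zeta\xi)=\zeta^2F(\xi)$, we obtain
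$$
\eps^2y_{2m+1}=F(\eps y_{2m})-b\eps^2y_{2m-1}=\zeta^2\Psi(u,\sigma)+O(2^m/T)+O(T^{-3/2}),
$$
which implies \eqref{eq:model2}.
\end{proof}

\section{Small divisors lower the exponent}

\begin{thm}\label{thm:upper}
There is a constant $C$ such that
$$
E\le\Phi_0+\sum_{m=1}^{m_0}w_m\log\Big(\delta_m+\frac{C2^m}{\ell_m}\Big)+o(1).
$$
\end{thm}

\begin{proof}
We estimate the right hand side of \eqref{eq:upper} for $k>m_0$.

If $x_k(z)=\xi_i/\eps$, then $|x_{k-1}|<R$ and hence $|x_{k+1}|=T^2F_*+O(T)$. By \eqref{eq:green} we have $g(z)=d^{-k}(K+\log F_*+o(1))$. There are $d^{k-1}$ such points for each $i$, so
\begin{equation}\label{eq:large}
\sum_{i=1}^sS_k(\xi_i/\eps)=\frac sd\,(K+\log F_*)+o(1).
\end{equation}

Now let $|v|=M$, and consider the $d^{k-1}$ solutions of $x_k(z)=v$. Fix $m\le m_0$ and $\sigma\in Z_m'$. By Lemma \ref{lemma:branch} there are exactly $d^{k-m-1}$ solutions for which $(x_{k-m},\dots,x_{k-1})$ follows $\sigma$. For these we apply Theorem \ref{thm:model}. By \eqref{eq:m0} we have $|u|^2\le2^mM^2|\sigma|^2\le2^m|\sigma|$, and Cauchy's estimate gives $|\vp_m(\sigma)|\le\delta_m+O(2^m|\sigma|)$. Since $T^{-1/2}\le|\sigma|$, it follows that both $|x_{k+m}|$ and $|x_{k+m+1}|$ are at most
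$$
R'=T^2\Big(\delta_m+\frac{C2^m}{\ell_m}\Big)\ge T^{3/2}.
$$
By \eqref{eq:greenupper} we get $g(z)\le d^{-k-m}(\log(R'/|a|)+o(1))$. Summing over $Z_m'$, the contribution of these solutions to $S_k(v)$ is at most
\begin{equation}\label{eq:typem}
w_m\Big(K+\log\Big(\delta_m+\frac{C2^m}{\ell_m}\Big)+o(1)\Big).
\end{equation}

The classes of solutions just considered are pairwise disjoint. The number of remaining solutions is
$$
d^{k-1}-\sum_{m=1}^{m_0}s2^{m-1}d^{k-m-1}=2^{m_0}d^{k-m_0-1}.
$$
By Lemma \ref{lemma:count} this is also the number of solutions for which $x_{k-m_0},\dots,x_{k-1}$ are all small. Those solutions belong to none of the classes, so they are exactly the remaining ones. Let $z$ be one of them, and put
$$
N_r=\max\{|x_i| : k-m_0-1+r\le i\le k\},\qquad0\le r\le m_0 .
$$
When $x_i$ is small we have $|x_i|^2\le2(|x_{i-1}|+|x_{i+1}|)$. Hence $N_r\le\max(M,2\sqrt{N_{r-1}})$. As $N_0\le4T$, it follows that $N_{m_0}\le4\ell_{m_0}$.

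For $1\le X\le T$, the map $H$ sends points of norm at most $X$ to points of norm at most $3X^2$. Since $12\ell_{m_0}\le\ell_{m_0-1}$, the point $H^{m_0-1}(x_k,x_{k-1})$ has norm at most $T$. By \eqref{eq:greenupper} we get $g(z)=O(Md^{-k-m_0})$. The remaining solutions therefore contribute $O(M(2/d^2)^{m_0})=o(1)$.

Combining this with \eqref{eq:large}, \eqref{eq:typem} and \eqref{eq:E} proves the theorem.
\end{proof}

\begin{cor}\label{cor:upper}
We have $\limsup_{a\to\infty}E\le\Phi(b)$. Moreover, for each fixed $m$ there is a constant $C_m$ such that for large $|a|$, uniformly in $b$,
\begin{equation}\label{eq:single}
E\le C_m+w_m\log\big(\delta_m+T^{-2^{-m}}\big).
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:m0} every logarithm in Theorem \ref{thm:upper} is at most $\log3$. For fixed $m$ it converges to $\log\delta_m$. Both statements follow.
\end{proof}

\section{The upper bound is attained}

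For $m\le m_0$ we call $\sigma\in Z_m$ \emph{admissible} if $|\vp_m(\sigma)|\ge T^{-1/4}$. Put $\gamma_m(\sigma)=\log|\vp_m(\sigma)|$ if $\sigma$ is admissible, and $\gamma_m(\sigma)=-2M$ otherwise. Let $\Gamma_m$ be the mean of $\gamma_m$ over $Z_m'$.

\begin{thm}\label{thm:lower}
We have
$$
E\ge\Phi_0+\sum_{m=1}^{m_0}w_m\Gamma_m-o(1).
$$
\end{thm}

\begin{proof}
We exhibit critical points of $x_{n+1}$ and apply \eqref{eq:lower}. Since $g\ge0$, any other critical points can be ignored. Let $1\le j\le n-2m_0$ and put $\rho=T^{-1/6}$.

Let $m\le m_0$ and let $\sigma\in Z_m'$ be admissible. Consider the polynomials $u=2^{(m-1)/2}x_{j+m}/\alpha_m$ and $P=u-u_m(\sigma)$ in the variable $z$, and the set
$$
W(j,m,\sigma)=\{z:(x_j,\dots,x_{j+m-1})\text{ follows }\sigma,\ |P|<\rho\}.
$$
By Lemma \ref{lemma:branch} it is a union of components of $\{|P|<\rho\}$, and it contains $d^{j-1}$ zeros of $P$. Theorem \ref{thm:model} applies on its closure. Since $\rho^2=o(T^{-1/4})$, it gives
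$$
|x_{j+2m}|=T(1+o(1)),\qquad|x_{j+2m+1}|=T^2|\vp_m(\sigma)|\,(1+o(1)).
$$
In particular $(x_{j+2m+1},x_{j+2m})$ lies in the interior of $V$. Let $l=n-j-2m$ and
$$
\psi=(\eps/\zeta)^2\,x_{j+2m+1}\exp\eta_l(x_{j+2m+1},x_{j+2m}).
$$
By \eqref{eq:bottcher} the polynomial $x_{n+1}$ is a constant multiple of $\psi^{d^l}$. By \eqref{eq:bottcher} and \eqref{eq:model2} we have
$$
\psi=\vp_m(\sigma)+P^2h_m(u,\sigma)+O(T^{-1/2}).
$$
As $T^{-1/2}=o(\rho^2)$, Lemma \ref{lemma:rouche} gives at least $d^{j-1}$ critical points of $x_{n+1}$ in $W(j,m,\sigma)$. At each of them \eqref{eq:green} gives
$$
g=d^{-j-2m}\big(K+\gamma_m(\sigma)+o(1)\big).
$$

Next let $1\le i\le s$, let $P=\eps x_j-\xi_i$, and let $W'(j,i)=\{|P|<\rho\}$. On the closure of this set $|x_{j-1}|<R$, and
$$
\eps^2x_{j+1}\exp\eta_{n-j}(x_{j+1},x_j)=F(\xi_i)+P^2h+O(1/T),
$$
where $h$ is a polynomial with $|h|=s+o(1)$. As before, $W'(j,i)$ contains at least $d^{j-1}$ critical points of $x_{n+1}$. At each of them $g=d^{-j}(K+\log F_*+o(1))$.

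All these sets are pairwise disjoint. To see this, take a point in one of them, and let $k$ be the first index with $|x_{k+1}|\ge R$. On $W'(j,i)$ we have $k=j$ and $\eps x_k=\xi_i+o(1)$, where $|\xi_i|<1$. On $W(j,m,\sigma)$ we have $k=j+2m$ and $|\eps x_k|=1+o(1)$, and $j$ is the last index before $k$ for which $x_j$ is large. In both cases the orbit determines the labels.

If $\sigma$ is not admissible then $K+\gamma_m(\sigma)<0$, so including such $\sigma$ only weakens the estimate. Each $j$ therefore contributes at least
$$
\frac sd(K+\log F_*)+\sum_{m=1}^{m_0}w_m(K+\Gamma_m)-o(1)
$$
to the sum in \eqref{eq:lower}. Let $n\to\infty$. The theorem follows from \eqref{eq:E}, because $K\sum_{m>m_0}w_m=o(1)$ by \eqref{eq:m0}.
\end{proof}

For fixed $m$ with $\delta_m>0$ it is clear that $\Gamma_m\to\log\delta_m$. To pass to the limit in the sum we must control the indices $m$ for which $\vp_m$ has a zero close to $Z_m$. Let $C_1\ge2$ be a common bound for the functions $|\vp_m|$.

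\begin{lemma}\label{lemma:dominate}
If $m\le m_0$ and $\delta_m>0$, then $\Gamma_m\ge-C\log(C_1/\delta_m)$.
\end{lemma}

\begin{proof}
Put $J=\log(C_1/\delta_m)$, $r=1/\ell_m$ and $N=s2^m$. From the definition of $\gamma_m$ we have
$$
\gamma_m(\sigma)\ge-8\min\Big(\log\frac{C_1}{|\vp_m(\sigma)|},\,M\Big).
$$
The minimum is non-negative, so it suffices to show that its sum over $Z_m$ is $O(NJ)$.

The function $\vp_m$ is holomorphic on the disk of radius $c2^{-m}$, and \eqref{eq:m0} gives $\log(c2^{-m}/2r)\ge M/2^{m+1}$. By Jensen's formula the number $n$ of zeros of $\vp_m$ in $D(0,2r)$ is at most $2^{m+1}J/M$. Call these zeros $z_1,\dots,z_n$, and divide $\vp_m$ by the corresponding Blaschke product for $D(0,2r)$. The quotient has no zeros in this disk, is bounded by $C_1$, and has modulus at least $\delta_m$ at the origin. On the circle $|\sigma|=r$ the Blaschke factor of $z_i$ has modulus at least $|\sigma-z_i|/3r$. Harnack's inequality now gives
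$$
\log\frac{C_1}{|\vp_m(\sigma)|}\le3J+\sum_{i=1}^n\log\frac{3r}{|\sigma-z_i|},\qquad|\sigma|=r,
$$
and all terms on the right are non-negative.

For $k\ge2$, the $k$-th closest point of $Z_m$ to $z_i$ lies at distance at least a constant times $kr/N$. Hence
$$
\sum_{\sigma\in Z_m}\min\Big(\log\frac{3r}{|\sigma-z_i|},\,M\Big)\le M+\sum_{k=2}^N\log\frac{CN}k=M+O(N)=O(M).
$$
The required sum is therefore at most $3NJ+O(nM)=O(NJ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Phi(b)=-\infty$, then $E\to\Phi(b)$ by Corollary \ref{cor:upper}. Otherwise all $\delta_m$ are positive and $\sum w_m\log(C_1/\delta_m)<\infty$. Lemma \ref{lemma:dominate} then allows us to apply Fatou's Lemma in Theorem \ref{thm:lower}, and we get $\liminf E\ge\Phi(b)$. With Corollary \ref{cor:upper} this proves the first statement.

Suppose that no $\delta_m$ vanishes, and fix $m_1$. The numbers $\Gamma_1,\dots,\Gamma_{m_1}$ remain bounded as $a\to\infty$, and we always have $\Gamma_m\ge-2M$. Theorem \ref{thm:lower} gives
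$$
\liminf_{a\to\infty}\frac EM\ge-2\sum_{m>m_1}w_m .
$$
Since $m_1$ is arbitrary and $E$ is bounded from above, we conclude that $E=o(\log|a|)$.

Finally, if $\delta_m=0$, then \eqref{eq:single} gives $\limsup E/M\le-w_m2^{-m}<0$.
\end{proof}

\section{Examples, and the quadratic case}

\begin{remark}\label{example}
A Jacobian for which the series diverges can be written down explicitly. Let $m_1=d$ and $m_{j+1}=d^{2m_j}$, and put
$$
b=e^{2\pi i\theta},\qquad\theta=\sum_{j\ge1}\frac1{2^{m_j}-1}.
$$
Each $m_j$ divides the next, so the distance from $(2^{m_j}-1)\theta$ to the nearest integer is positive and is $O(2^{m_j-m_{j+1}})$. Hence $\theta$ is irrational, and $w_{m_j}\log\delta_{m_j}\to-\infty$. Thus no $\delta_m$ vanishes, and $\Phi(b)=-\infty$.

On the other hand $\Phi(b)$ is finite for almost every $b$, because the $L^1$-norm of $\log\delta_m$ on the unit circle is independent of $m$. It is also finite for every algebraic $b$ that is not a root of unity. Indeed, Liouville's inequality then gives $\log(1/\delta_m)\le C(b,d)2^m$, and $\sum2^mw_m<\infty$.
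\end{remark}

The divergence can be almost as fast as \eqref{eq:expansion} permits.

\begin{cor}\label{cor:rate}
Let $d\ge3$, and let $\omega(r)$ be any positive function with $\omega(r)=o(\log r)$ as $r\to\infty$. For a residual set of $b$ in the unit circle we have $E=o(\log|a|)$, and there are arbitrarily large $r$ for which $E<-\omega(r)$ on the whole circle $|a|=r$.
\end{cor}

\begin{proof}
Let $b_0$ be a root of unity of odd order, and choose $m\ge2$ with $b_0^{2^m-1}=1$. For $b=b_0$ and $|a|=r$ large, the right hand side of \eqref{eq:single} is less than $-\omega(r)$. For fixed $r$ this persists for $b$ near $b_0$. Hence for every $n$, the set of $b$ for which some $r>n$ has the required property contains a dense open set. Intersect these sets, remove the roots of unity, and apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
For $d\ge3$ take $f_t=f_{1/t,b}$ with $b$ as in Remark \ref{example}. By Theorem \ref{thm:main} the only $\Lambda$ for which the difference is $o(\log|t|^{-1})$ is $\frac{d^2-1}{d^2-2}$. For this $\Lambda$ the difference tends to $-\infty$.

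Now let $d=2$. After conjugating by a translation we may assume that
$$
f_t(x,y)=(x^2+c(t)-b(t)y,\,x),
$$
with $b$ and $c$ meromorphic at $0$. The inverse map is linearly conjugate to $(x^2+c/b^2-y/b,\,x)$, and its exponent is $\chi(f_t)-\log|b(t)|$. The function $\log|b(t)|$ is the sum of a multiple of $\log|t|$ and a function that is continuous at $0$. We may therefore assume that $b$ is holomorphic at $0$.

If $c$ is also holomorphic at $0$, then Theorem \ref{thm:dujardin} gives the result with $\Lambda=0$. Suppose that $c$ has a pole, and let $(x_k)$ be a solution of the recurrence that is bounded in both directions. The number $X=\sup|x_k|$ satisfies $X^2\le|c|+(1+|b|)X$. Hence $|x_k^2+c|=O(|c|^{1/2})$, and $|x_k|=|c|^{1/2}(1+o(1))$ as $t\to0$, uniformly over all such orbits. On the support of $\mu$ the differential therefore has norm $2|c|^{1/2}(1+o(1))$. It preserves the cone $\{|v_2|\le|v_1|\}$, and expands the vectors in this cone by a factor of the same form. We conclude that
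$$
\chi(f_t)=\log2+\tfrac12\log|c(t)|+o(1),
$$
which has the required form.
\end{proof}

\end{document}
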